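\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\W}{\mathcal W}
\newcommand{\Dir}{\mathcal D}
\newcommand{\R}{\mathbb R}

\title[Area-constrained Willmore surfaces in spacetimes]{Area-Constrained Willmore Surfaces in Spacetimes: A Short Proof of the Curvature Inequality and Its Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

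\begin{abstract}
Pe\~nuela D\'iaz proved the sharp inequality $2\lambda|\Sigma|+\int_\Sigma|\vec H|^2\le 8\pi\chi(\Sigma)$ for surfaces in a spacetime that are area-constrained Willmore in a connection-compatible spacelike direction. He also showed that, under the dominant energy condition and for $\lambda\ge0$, the value $\int_\Sigma|\vec H|^2=16\pi$ forces each mean-convex filling to develop into a Minkowski causal diamond. We give a simpler proof of both statements under the same hypotheses.

The inequality comes from testing criticality against one vector field, without deriving the Euler--Lagrange equation. For rigidity, we observe that in the extremal case the spacetime connection is flat along the surface. A linear boundary value problem for two-component spinors carries this flatness into the filling. The theorems of Liu--Yau and Miao--Shi--Tam are not needed, nor are Jang's equation, the positive mass theorem or an index theorem.
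\end{abstract}

\maketitle

\section{Introduction and Results}

A closed surface in a Riemannian $3$-manifold is called area-constrained Willmore if it is critical for $\int_\Sigma H^2$ among surfaces of the same area. Lamm, Metzger and Schulze \cite{LMS} showed that a sphere of this kind satisfies $\int_\Sigma H^2\le16\pi$ when $H>0$ and both the Lagrange multiplier and the ambient scalar curvature are nonnegative. Pe\~nuela D\'iaz settled the equality case in \cite{PD25}. In \cite{PD} he extended both results to spacelike surfaces in Lorentzian $4$-manifolds, where the functional is
\[
\W(\Sigma)=\int_\Sigma|\vec H|^2,\qquad |\vec H|^2=\langle\vec H,\vec H\rangle .
\]
In this setting $\W\le16\pi$ says that the Hawking energy of $\Sigma$ is nonnegative.

The inequality is proved in \cite{PD} by assembling a fourth-order Euler--Lagrange equation from the variations of the two null expansions, rewriting it in a preferred null frame, and integrating. Rigidity is then deduced from theorems of Liu--Yau \cite{LY} and Miao--Shi--Tam \cite{MST} on quasi-local energy. The Liu--Yau theorem rests in turn on Jang's equation, the Shi--Tam extension and a positive mass theorem. We replace both parts by direct arguments.

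\subsection{Main definitions and results}
Throughout, $(M,g)$ is a time-oriented Lorentzian $4$-manifold, and $\Sigma\subset M$ is a closed connected spacelike surface with $|\vec H|^2>0$. Neither is assumed orientable. Let $\vec H^\star$ be the future-directed normal field with $\langle\vec H^\star,\vec H\rangle=0$ and $\langle\vec H^\star,\vec H^\star\rangle=-|\vec H|^2$. Every spacelike normal line field is spanned by
\[
V=\vec H+\beta\vec H^\star
\]
for a unique smooth function $\beta$ with $|\beta|<1$. The following notions are those of \cite{PD}.

\begin{definition}
The surface $\Sigma$ is \emph{area-constrained Willmore in the direction $V$}, with multiplier $\lambda\in\R$, if
\begin{equation}\label{eq:critical}
\delta_{\alpha V}\W=\lambda\,\delta_{\alpha V}|\Sigma|\qquad\text{for all }\alpha\in C^\infty(\Sigma).
\end{equation}
The direction $V$ is \emph{connection-compatible} if
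\begin{equation}\label{eq:compatible}
\int_\Sigma\frac{\langle\nabla_{\operatorname{grad}\beta}\vec H,\vec H^\star\rangle}{|\vec H|^2}\le0 .
\end{equation}
\end{definition}

\noindent\textbf{Theorem \ref{thm:inequality}} (\cite[Theorem 3.5]{PD}). \emph{Let $\Sigma$ be area-constrained Willmore, with multiplier $\lambda$, in a connection-compatible spacelike direction $\vec H+\beta\vec H^\star$. If $\Ein(\vec H^\star,\vec H^\star+\beta\vec H)\ge0$ on $\Sigma$, then}
\[
2\lambda|\Sigma|+\int_\Sigma|\vec H|^2\le8\pi\chi(\Sigma).
\]
\emph{In the case of equality, $\Sigma$ is totally umbilic, $\nabla^\perp\vec H=0$, $\Ein(\vec H^\star,\vec H^\star+\beta\vec H)=0$, and $\Sc^\Sigma$ equals the constant $\frac12|\vec H|^2+\lambda$.}

The dominant energy condition means that $\Ein(X,Y)\ge0$ for all future causal $X,Y$. A \emph{mean-convex filling} of $\Sigma$ is a compact connected spacelike hypersurface $\Omega\subset M$ with $\partial\Omega=\Sigma$ in which $\Sigma$ has nonnegative outward mean curvature. Its \emph{maximal Cauchy development} is the maximal globally hyperbolic vacuum development of the data induced on its interior. The standard causal diamond of radius $r$ is
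\[
\Diamond_r=\{(t,x)\in\R^{3,1}:|t|+|x|<r\}.
\]

\noindent\textbf{Theorem \ref{thm:rigidity}} (\cite[Theorem 3.10]{PD}). \emph{Let $(M,g)$ satisfy the dominant energy condition, and let $\Sigma$ be area-constrained Willmore, with $\lambda\ge0$, in a connection-compatible spacelike direction. Then $\Sigma$ is diffeomorphic to $\mathbb S^2$ or $\mathbb{RP}^2$, and $\int_\Sigma|\vec H|^2\le16\pi$. In the case of equality, $\Sigma$ is isometric to a round sphere of some radius $r$, the initial data of every mean-convex filling embed in $\R^{3,1}$, and their maximal Cauchy development is isometric to $\Diamond_r$.}

\noindent\textbf{The inequality.}
We write the first variation of $\W$ in a form containing only first derivatives of $\vec H$ and of the variation field. We then insert the field $V/|\vec H|^2$. The Gauss equation and two completed squares give the result.

This test field is the spacetime counterpart of the division by $H$ in \cite{LMS}. The resulting identity is equivalent to the formula of Bray and Jauregui \cite[Theorem 1.1]{BJ} for the variation of the Hawking energy; see also \cite{BHMS,BJM} and \cite[Section 4.3]{PD}. Our derivation uses no null frames or auxiliary hypersurfaces, and it never linearizes $\vec H$. The linearization is avoided by treating the mean curvature vector as an independent variable, an idea borrowed from numerical work on the Willmore flow \cite{Dziuk,Rusu}.

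\noindent\textbf{Rigidity.}
In the equality case of Theorem \ref{thm:inequality}, the curvature of the bundle $TM|_\Sigma$ has just one component that can be nonzero, and it equals $\lambda/2$. If $\W=16\pi$ and $\lambda\ge0$, then $\lambda=0$ and the bundle is flat. So $\Sigma$ already carries a basis of parallel spinors, and no quasi-local energy inequality is required. Witten's identity \cite{Witten}, with the boundary condition of Gibbons, Hawking, Horowitz and Perry \cite{GHHP}, extends these spinors over the filling. The resulting parallel frame integrates to the embedding.

\noindent\textbf{Relation with earlier work.}
The principle that parallel spinors extend from the boundary is not new. It is due to Szabados \cite{Szabados}, building on Dougan and Mason \cite{DM}, and Raulot \cite{Raulot} proved related Riemannian results, including connectedness of the boundary. Chow \cite{Chow2} recently proved the principle in all dimensions and deduced Minkowski embeddings from it, after producing the boundary spinors by means of regularized Jang graphs. The passage from parallel spinors to an immersion also appears in \cite{BBCH}. For spin fillings, one could alternatively replace the Liu--Yau theorem in \cite{PD} by \cite[Theorem 1.1]{Chow1}, whose proof uses an index argument for a twisted Dirac operator and an auxiliary Ricci-flat metric.

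What we add is the observation that the extension principle alone suffices for Theorem \ref{thm:rigidity}. We prove it in full, and we derive the orientability of the filling from it. Apart from basic differential geometry and topology, we quote only the standard facts listed in Appendix \ref{app:standard}.

\noindent\textbf{Organization of the paper.}
Section \ref{sec:setup} fixes notation and states the variation formula, which is proved in Appendix \ref{app:variation}. Both theorems are proved in Section \ref{sec:proofs}.

\section{Geometric Setup}\label{sec:setup}

\subsection{Spacelike surfaces and the variation formula}
Let $\nabla$ be the Levi-Civita connection of $g$, with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $h$ be the metric of $\Sigma$, let $e_1,e_2$ be a local orthonormal frame, and let $\nabla^\perp$ be the normal connection. For a normal field $\xi$ put $\II_\xi(X,Y)=\langle\nabla_X\xi,Y\rangle$. The sign of $\vec H$ is fixed by $\langle\vec H,\xi\rangle=\tr\II_\xi$, so that $\delta_\xi|\Sigma|=\int_\Sigma\langle\vec H,\xi\rangle$.

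\begin{proposition}[First variation]\label{prop:variation}
For every normal field $\xi$,
\begin{equation}\label{eq:variation}
\delta_\xi\W=\int_\Sigma\Big(2\langle\nabla^\perp\vec H,\nabla^\perp\xi\rangle+L(\xi)\Big),
\end{equation}
where $L$ is the pointwise linear expression
\[
L(\xi)=|\vec H|^2\langle\vec H,\xi\rangle-2\langle\II_{\vec H},\II_\xi\rangle-2\sum_{i=1}^2\langle R(\xi,e_i)e_i,\vec H\rangle .
\]
\end{proposition}

\subsection{The mean curvature frame}
Write $\vec H=\rho\,\nu$ and $\vec H^\star=\rho\,U$, where $\rho=|\vec H|>0$. Define one-forms $a,s$ and trace-free symmetric tensors $A,B$ on $\Sigma$ by
\[
a=d\log\rho,\qquad \nabla^\perp\nu=s\,U,\qquad \II_\nu=\tfrac12\rho h+A,\qquad \II_U=B .
\]
Then $\nabla^\perp U=s\,\nu$, and \eqref{eq:compatible} reads $\int_\Sigma\langle s,d\beta\rangle\ge0$. With $\kappa=\langle R(e_1,e_2)e_2,e_1\rangle$, the Gauss equation is
\begin{equation}\label{eq:gauss}
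\Sc^\Sigma=2\kappa+\tfrac12\rho^2-|A|^2+|B|^2 .
\end{equation}
Expanding $\Ein=\operatorname{Ric}-\frac12\Sc^Mg$ in the frame $e_1,e_2,\nu,U$ gives
\begin{equation}\label{eq:einstein}
\Ein(U,U)=\kappa+\sum_{i=1}^2\langle R(\nu,e_i)e_i,\nu\rangle,\qquad
\Ein(U,\nu)=\sum_{i=1}^2\langle R(U,e_i)e_i,\nu\rangle .
\end{equation}

\subsection{Initial data and spinors}\label{subsec:spinors}
Let $(\Omega,\gamma,K)$ be a compact $3$-dimensional initial data set, with Levi-Civita connection $D$ and
\[
\mu=\tfrac12\big(\Sc^\Omega+(\tr K)^2-|K|^2\big),\qquad J=\diver K-d\tr K .
\]
On $\partial\Omega$, let $N$ be the outward unit normal, $H$ the mean curvature with respect to $N$, and $P=\tr_{\partial\Omega}K$. If $\Omega\subset M$ has future unit normal $n$ and $KX=\nabla_Xn$, then the connection on $TM|_\Omega=\R n\oplus T\Omega$ is
\begin{equation}\label{eq:vectorconnection}
\nabla_X(un+Y)=\big(Xu+K(X,Y)\big)n+D_XY+u\,KX .
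\end{equation}
In this case $|\vec H|^2=H^2-P^2$ on $\partial\Omega$, and the dominant energy condition implies $\mu\ge|J|$.

An orientable $3$-manifold is spin. If $\Omega$ is orientable, it therefore has a Hermitian spinor bundle of rank two, with a metric connection again denoted $D$. We normalize Clifford multiplication $\sigma$ so that an orthonormal frame acts by the Pauli matrices. Thus $\sigma$ is $D$-parallel, each $\sigma(X)$ is Hermitian and trace-free, and $\sigma(X)\sigma(Y)+\sigma(Y)\sigma(X)=2\langle X,Y\rangle$. On spinors define
\[
\nabla_X=D_X+\tfrac12\sigma(KX),\qquad
\Dir=\sum_{i=1}^3\sigma(e_i)\nabla_{e_i}=\Dir_0+\tfrac12\tr K ,
\]
where $\Dir_0=\sum_i\sigma(e_i)D_{e_i}$ is formally skew-adjoint.

This connection is the lift of \eqref{eq:vectorconnection} through the double cover $\mathrm{SL}(2,\mathbb C)\to\mathrm{SO}^+(3,1)$. To check this, identify $un+Y$ with the Hermitian endomorphism $Z=u+\sigma(Y)$, on which $G\in\mathrm{SL}(2,\mathbb C)$ acts by $GZG^*$. The term $\frac12\sigma(KX)$ then acts by
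\[
\tfrac12\big(\sigma(KX)Z+Z\sigma(KX)\big)=K(X,Y)+u\,\sigma(KX),
\]
as in \eqref{eq:vectorconnection}. In particular, the two connections are flat along the same submanifolds, and trivial holonomy on spinors implies trivial holonomy on vectors.

\section{Curvature inequality and rigidity}\label{sec:proofs}

\subsection{Spacelike critical directions}

\begin{theorem}\label{thm:inequality}
Let $\Sigma$ be area-constrained Willmore, with multiplier $\lambda$, in a connection-compatible spacelike direction $V=\vec H+\beta\vec H^\star$. If $\Ein(\vec H^\star,\vec H^\star+\beta\vec H)\ge0$ on $\Sigma$, then
\begin{equation}\label{eq:main}
2\lambda|\Sigma|+\W(\Sigma)\le8\pi\chi(\Sigma).
\end{equation}
In the case of equality, $\Sigma$ is totally umbilic, $\nabla^\perp\vec H=0$, $\Ein(\vec H^\star,\vec H^\star+\beta\vec H)=0$, and $\Sc^\Sigma$ equals the constant $\frac12|\vec H|^2+\lambda$.
\end{theorem}

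\begin{proof}
Put $E=\Ein(U,U+\beta\nu)\ge0$ and $\xi=\rho^{-2}V=\rho^{-1}(\nu+\beta U)$. Since $\langle\vec H,\xi\rangle=1$, condition \eqref{eq:critical} gives $\delta_\xi\W=\lambda|\Sigma|$. We evaluate the two terms of \eqref{eq:variation}. From
\[
\nabla^\perp\vec H=\rho\,(a\,\nu+s\,U),\qquad
\nabla^\perp\xi=\rho^{-1}\big((\beta s-a)\,\nu+(s-\beta a+d\beta)\,U\big)
\]
we obtain
\[
\langle\nabla^\perp\vec H,\nabla^\perp\xi\rangle=-|a-\beta s|^2-(1-\beta^2)|s|^2-\langle s,d\beta\rangle .
\]
By \eqref{eq:einstein} and then \eqref{eq:gauss},
\begin{align*}
L(\xi)&=\rho^2-2\big(\tfrac12\rho^2+|A|^2+\beta\langle A,B\rangle\big)-2(E-\kappa)\\
&=\Sc^\Sigma-\tfrac12\rho^2-2E-|A+\beta B|^2-(1-\beta^2)|B|^2 .
\end{align*}
Integrating and using Gauss--Bonnet, we find
\begin{multline*}
4\pi\chi(\Sigma)-\lambda|\Sigma|-\tfrac12\W(\Sigma)=2\int_\Sigma\langle s,d\beta\rangle\\
+\int_\Sigma\Big(2E+2|a-\beta s|^2+|A+\beta B|^2+(1-\beta^2)\big(2|s|^2+|B|^2\big)\Big).
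\end{multline*}
Both integrals are nonnegative, which proves \eqref{eq:main}.

Since $|\beta|<1$, equality forces $E$, $s$, $B$, $a$ and $A$ to vanish. Thus $\Sigma$ is totally umbilic, $\nabla^\perp\vec H=0$, and $\rho$ is constant. The first term of \eqref{eq:variation} is now zero for every variation field. Applying \eqref{eq:critical} to $\alpha\xi$ therefore gives $\int_\Sigma\alpha\,(\Sc^\Sigma-\frac12\rho^2)=\lambda\int_\Sigma\alpha$ for all $\alpha$, and so $\Sc^\Sigma=\frac12\rho^2+\lambda$.
\end{proof}

\subsection{Extension of parallel spinors}
We need the following form of the principle of \cite{Szabados,Chow2}. The boundary is allowed to be disconnected.

\begin{proposition}\label{prop:extension}
Let $(\Omega,\gamma,K)$ be a compact connected orientable $3$-dimensional initial data set with $\mu\ge|J|$, whose boundary is nonempty and satisfies $H>|P|$. Then every spinor $\phi$ on $\partial\Omega$ that is $\nabla$-parallel along $\partial\Omega$ extends to a $\nabla$-parallel spinor on $\Omega$.
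\end{proposition}

\begin{proof}
\emph{Witten's identity.} The definitions give
\begin{align*}
\Dir^*\Dir&=-\Dir_0^2-\tfrac12\sigma(d\tr K)+\tfrac14(\tr K)^2,\\
\nabla^*\nabla&=D^*D-\tfrac12\sigma(\diver K)+\tfrac14|K|^2 .
\end{align*}
By the Lichnerowicz formula \eqref{eq:lichnerowicz}, $\Dir^*\Dir-\nabla^*\nabla=\frac12(\mu+\sigma(J))$, which is a nonnegative Hermitian endomorphism. Consider the Hermitian form
\[
Q(\psi,\eta)=\int_\Omega\Big(\langle\nabla\psi,\nabla\eta\rangle-\langle\Dir\psi,\Dir\eta\rangle+\tfrac12\big\langle(\mu+\sigma(J))\psi,\eta\big\rangle\Big).
\]
Integration by parts leaves only the boundary term $\langle\nabla_N\psi-\sigma(N)\Dir\psi,\eta\rangle$, in which the normal derivatives cancel. With $e_1,e_2$ tangent to $\partial\Omega$, this gives
\begin{equation}\label{eq:witten}
Q(\psi,\eta)=-\int_{\partial\Omega}\sum_{i=1}^2\big\langle\sigma(N)\sigma(e_i)\nabla_{e_i}\psi,\eta\big\rangle .
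\end{equation}

\emph{The boundary term.} Suppose that $\sigma(N)\eta=\pm\eta$ on $\partial\Omega$, and put $T=\sum_{i=1}^2\sigma(e_i)D_{e_i}\eta$. Applying $\sum_{i=1}^2\sigma(e_i)D_{e_i}$ to the boundary condition gives $H\eta-\sigma(N)T=\pm T$. Pairing with $\eta$ gives $\langle\sigma(N)T,\eta\rangle=\frac12H|\eta|^2$. Moreover,
\[
\sum_{i=1}^2\sigma(N)\sigma(e_i)\sigma(Ke_i)=P\sigma(N)-\sigma(w),
\]
where $w$ is the tangential part of $KN$. Since $\sigma(w)$ exchanges the two eigenspaces of $\sigma(N)$, we have $\langle\sigma(w)\eta,\eta\rangle=0$. Hence
\begin{equation}\label{eq:chiral}
Q(\eta,\eta)=-\frac12\int_{\partial\Omega}(H\pm P)|\eta|^2 .
\end{equation}

\emph{Solvability.} If such an $\eta$ also solves $\Dir\eta=0$, then $\int_\Omega|\nabla\eta|^2\le Q(\eta,\eta)$. By \eqref{eq:chiral}, $\eta$ is parallel and vanishes on $\partial\Omega$, so $\eta=0$. The same conclusion holds if $\Dir^*\eta=0$, because $-\Dir^*$ is the operator $\Dir$ of the data $(\gamma,-K)$, and these satisfy the same hypotheses.

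Extend $\phi$ smoothly to $\Omega$ in any way. The Fredholm alternative (Theorem \ref{thm:fredholm}) now gives a smooth $\eta$ with $\Dir\eta=-\Dir\phi$ in $\Omega$ and $\sigma(N)\eta=\eta$ on $\partial\Omega$.

\emph{Conclusion.} Let $\psi=\phi+\eta$, so that $\Dir\psi=0$. By \eqref{eq:witten} we have $Q(\phi,\cdot)=0$, and therefore
\[
\int_\Omega|\nabla\psi|^2\le Q(\psi,\psi)=Q(\eta,\eta)=-\frac12\int_{\partial\Omega}(H+P)|\eta|^2 .
\]
It follows that $\nabla\psi=0$ in $\Omega$ and $\psi=\phi$ on $\partial\Omega$.
\end{proof}

\subsection{Minkowskian rigidity}
The fillings will turn out to be graphs over the closed ball $\overline B_r\subset\R^3$. We first identify the development of such a graph.

\begin{lemma}\label{lem:diamond}
Let $f\in C^\infty(\overline B_r)$ satisfy $|df|<1$ and $f|_{\partial B_r}=0$. Then the maximal Cauchy development of $S=\{(f(x),x):|x|<r\}\subset\R^{3,1}$ is $\Diamond_r$.
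\end{lemma}

\begin{proof}
We have $|f(x)|<r-|x|$ for $|x|<r$, so $S\subset\Diamond_r$. Along a future causal curve, $t-|x|$ is nondecreasing and $t-f(x)$ is strictly increasing. A future-inextendible causal curve in $\Diamond_r$ therefore converges in $\R^{3,1}$ to a point
\begin{equation}\label{eq:endpoint}
q=(t_0,x_0)\quad\text{with}\quad t_0=r-|x_0|>0,
\end{equation}
and this point lies strictly above $S$. Together with the time-reversed statement, this shows that $S$ is a Cauchy hypersurface of $\Diamond_r$. By Theorem \ref{thm:cbg}, $\Diamond_r$ is an open subset of the maximal development $M'$.

Suppose that $M'\ne\Diamond_r$. Then some timelike curve in $M'$ starting on $S$, say future-directed, leaves $\Diamond_r$ at a first point $p$. Viewed in $\R^{3,1}$, the part of the curve before $p$ converges to a point $q$ as in \eqref{eq:endpoint}. For $x\in B_r$ on a shortest segment from $x_0$ to $\partial B_r$,
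\[
f(x)<r-|x|=t_0-|x-x_0| .
\]
So $(f(x),x)$ is joined to late points of the curve by future timelike segments, which lie in the convex set $\Diamond_r$. Thus $J^-(p)\cap S$ contains all these points $(f(x),x)$, and they leave every compact subset of $S$. But $J^-(p)\cap S$ is compact, since $S$ is a Cauchy hypersurface of $M'$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $(M,g)$ satisfy the dominant energy condition, and let $\Sigma$ be area-constrained Willmore, with $\lambda\ge0$, in a connection-compatible spacelike direction. Then $\Sigma$ is diffeomorphic to $\mathbb S^2$ or $\mathbb{RP}^2$, and $\W(\Sigma)\le16\pi$. In the case of equality, $\Sigma$ is isometric to a round sphere of some radius $r$, the initial data of every mean-convex filling embed in $\R^{3,1}$, and their maximal Cauchy development is isometric to $\Diamond_r$.
\end{theorem}

\begin{proof}
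The vectors $U$ and $U+\beta\nu$ are future timelike, so Theorem \ref{thm:inequality} applies and gives
\[
0<\W(\Sigma)\le8\pi\chi(\Sigma)-2\lambda|\Sigma|\le8\pi\chi(\Sigma)\le16\pi .
\]
This proves the first two assertions. Assume now that $\W(\Sigma)=16\pi$. Then $\Sigma$ is a sphere, $\lambda=0$, and \eqref{eq:main} is an equality. Hence $r=2/\rho$ is constant and $\Sc^\Sigma=2/r^2$, so $\Sigma$ is round of radius $r$.

\emph{Flatness along $\Sigma$.} For $X,Y$ tangent to $\Sigma$, the vanishing of $s$, $A$ and $B$ says that
\begin{equation}\label{eq:frame}
\nabla_XU=0,\qquad\nabla_X\nu=X/r .
\end{equation}
Thus $R(X,Y)U=0$ and $R(X,Y)\nu=r^{-1}(\nabla_XY-\nabla_YX-[X,Y])=0$. The only remaining component of $R(e_1,e_2)$ is $\kappa$, and \eqref{eq:gauss} gives $\kappa=\lambda/2=0$. So $TM|_\Sigma$ is flat.

Let $\Omega$ be a mean-convex filling. Its data satisfy $\mu\ge|J|$, and $H>|P|$ because $H\ge0$ and $H^2-P^2>0$. Proposition \ref{prop:extension} therefore applies to any connected orientable finite cover of $\Omega$. Since $\Sigma$ is simply connected, each boundary component of such a cover is a copy of $\Sigma$. By flatness and Section \ref{subsec:spinors}, each copy carries a basis of parallel spinors.

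\emph{Topology of the filling.} Suppose that $\Omega$ had a connected orientable double cover. Choose a nonzero parallel spinor on one of its two boundary spheres, and zero on the other. The parallel extension would vanish somewhere but not everywhere, which is impossible. Considering the orientation cover, we see that $\Omega$ is orientable. It follows that $\Omega$ has no connected double cover at all. Hence $H_1(\Omega;\mathbb Z)$ is finite, and closed one-forms on $\Omega$ are exact.

\emph{The embedding.} Proposition \ref{prop:extension} now gives a basis of parallel spinors on $\Omega$ itself, so $TM|_\Omega$ has trivial holonomy. Let $\Phi:TM|_\Omega\to\R^{3,1}$ be a parallel, fibrewise isometric trivialization. By \eqref{eq:frame} we may take $\Phi U=\partial_t$ on $\Sigma$. Since $\nabla$ is torsion-free, the $\R^{3,1}$-valued one-form $\Phi|_{T\Omega}$ is closed. It therefore equals $dF$ for some map
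\[
F=(t,x):\Omega\to\R^{3,1}.
\]
This map is an isometric immersion with future unit normal $\Phi n$. Its second fundamental form is $K$, because $d(\Phi n)(X)=\Phi(\nabla_Xn)=dF(KX)$. By \eqref{eq:frame}, $F-r\Phi\nu$ is constant on $\Sigma$, and we translate so that it is zero. Then $t=0$ and $|x|=r$ on $\Sigma$.

Since $|dx(X)|^2=|X|^2+dt(X)^2$, the differential $dx$ is everywhere invertible. Thus $|x|$ has no interior maximum, and $|x|<r$ in the interior of $\Omega$. Consequently $x:\Omega\to\overline B_r$ is a local diffeomorphism of compact connected manifolds with boundary. It is then a covering, and hence a diffeomorphism. So $F$ embeds the data as the spacelike graph of $f=t\circ x^{-1}$, which vanishes on $\partial B_r$. Lemma \ref{lem:diamond} completes the proof.
\end{proof}

\appendix

\section{First variation in weak form}\label{app:variation}

\begin{proof}[Proof of Proposition \ref{prop:variation}]
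Let $\varphi_\tau:\Sigma\to M$ be a variation with initial velocity $\xi$. Denote its induced metric, area measure and mean curvature vector by $h_\tau$, $dv_\tau$ and $\vec H_\tau$. Let $Z$ be the parallel transport of $\vec H$ along the curves $\tau\mapsto\varphi_\tau(p)$, and put $\diver_\tau Z=h_\tau^{ij}\langle\nabla_iZ,\partial_j\varphi_\tau\rangle$. The divergence theorem gives
\[
\int_\Sigma\langle\vec H_\tau,Z\rangle\,dv_\tau=\int_\Sigma\diver_\tau Z\,dv_\tau .
\]
Since $\langle\vec H_\tau-Z,\vec H_\tau-Z\rangle=O(\tau^2)$ and $\langle Z,Z\rangle=|\vec H|^2$, it follows that
\begin{equation}\label{eq:mixed}
\W(\varphi_\tau(\Sigma))=\int_\Sigma\big(2\diver_\tau Z-|\vec H|^2\big)\,dv_\tau+O(\tau^2).
\end{equation}
At $\tau=0$ we have $\partial_\tau h_\tau=2\II_\xi$, $\nabla_\tau\nabla_iZ=R(\xi,\partial_i\varphi_0)\vec H$ and $\nabla_\tau\partial_j\varphi_\tau=\nabla_j\xi$. Hence
\begin{align*}
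\partial_\tau\diver_\tau Z
&=-2\langle\II_{\vec H},\II_\xi\rangle+\sum_i\langle R(\xi,e_i)\vec H,e_i\rangle+\sum_i\langle\nabla_{e_i}\vec H,\nabla_{e_i}\xi\rangle\\
&=-\langle\II_{\vec H},\II_\xi\rangle-\sum_i\langle R(\xi,e_i)e_i,\vec H\rangle+\langle\nabla^\perp\vec H,\nabla^\perp\xi\rangle .
\end{align*}
At $\tau=0$ the integrand in \eqref{eq:mixed} equals $|\vec H|^2$, and $\partial_\tau dv_\tau=\langle\vec H,\xi\rangle\,dv_0$. Differentiating \eqref{eq:mixed} gives \eqref{eq:variation}.
\end{proof}

\section{Standard analytic and causal results}\label{app:standard}

In the notation of Section \ref{subsec:spinors}, the Lichnerowicz formula \cite[Chapter II, \S8]{LM} is
\begin{equation}\label{eq:lichnerowicz}
-\Dir_0^2=D^*D+\tfrac14\Sc^\Omega .
\end{equation}
For $X$ tangent to $\partial\Omega$, the boundary symbol $\sigma(N)\sigma(X)$ exchanges the eigenspaces of $\sigma(N)$. The conditions $\sigma(N)\eta=\pm\eta$ are therefore local elliptic boundary conditions, and Green's formula shows that they are adjoint to each other. Linear elliptic theory then gives the following statement, which involves no curvature assumption.

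\begin{theorem}[Fredholm alternative {\cite[Sections 7--8]{BB}}]\label{thm:fredholm}
Let $(\Omega,\gamma,K)$ be a compact orientable $3$-dimensional initial data set with boundary. Suppose that $\Dir^*\eta=0$ has no nonzero smooth solution with $\sigma(N)\eta=-\eta$ on $\partial\Omega$. Then, for every smooth spinor $\zeta$, the equation $\Dir\eta=\zeta$ has a smooth solution with $\sigma(N)\eta=\eta$ on $\partial\Omega$.
\end{theorem}

The next result defines the maximal Cauchy development that appears in the statement of Theorem \ref{thm:rigidity}.

\begin{theorem}[Choquet-Bruhat--Geroch \cite{CBG}]\label{thm:cbg}
Every smooth vacuum initial data set without boundary has a globally hyperbolic vacuum development, unique up to isometry, into which every other such development embeds isometrically by a map preserving the initial hypersurface pointwise and the time orientation.
\end{theorem}

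Finally, if $S$ is a Cauchy hypersurface of a spacetime, then $J^\pm(p)\cap S$ is compact for every point $p$; see \cite[Chapter 14]{ONeill}.

\end{document}
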